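\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{cl}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\df}{\operatorname{def}}

\title{Forcing arc-disjoint paths by minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:} For two nodes $x,y$ of a digraph, the \textbf{local
arc-connectivity} $\lambda(x,y)$ is the largest number of arc-disjoint
directed paths from $x$ to $y$. How large a local arc-connectivity is forced
in a simple digraph by minimum out-degree $k$? Complete digraphs show that the
answer is at most $k$, and it is at least $k-1$ by [W.~Mader, \emph{Degree and
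local connectivity in digraphs}, Combinatorica \textbf{5} (1985)]. We close
this gap: for every $k$ there is always a pair with $\lambda(x,y)\ge k$. This
remains true if the degrees fall short of $k$ by a total of $k-1$, but not by
a total of $k$. The proof takes its method from [A.~Bern\'ath and G.~Pap,
\emph{Blocking unions of arborescences}, 2015]: we pass to an in-solid set,
and we combine the Helly property of such sets with Frank's condition for
packing arborescences. The main new ingredient is that in a simple digraph
every in-solid set of in-degree $k-1$, other than a singleton, has a node
whose deletion leaves $k-1$ arc-disjoint arborescences spanning the rest of
the set.
\end{quote}

\begin{quote}
{\bf Keywords: local arc-connectivity, minimum degree, in-solid sets,
arborescences}
\end{quote}
\vspace{5mm}

\section{Introduction}

A digraph $D=(V,A)$ is \textbf{simple} if it has no loops and no parallel
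arcs. Two opposite arcs between a pair of nodes are allowed. For distinct
nodes $x$ and $y$, the \textbf{local arc-connectivity} $\lambda_D(x,y)$ is the
maximum number of pairwise arc-disjoint directed paths from $x$ to $y$. By
Menger's theorem it equals the smallest in-degree $\varrho_D(S)$ of a set $S$
that contains $y$ and avoids $x$.

In undirected graphs large degrees force large local connectivity without any
loss. Mader \cite{mader73} proved that a simple graph of minimum degree
$k\ge 1$ has two nodes joined by $k$ openly disjoint paths. In
\cite{mader85} he examined the directed analogue. For openly disjoint paths
it is false: there are simple digraphs of minimum out-degree $12m$ in which no
pair is joined by more than $11m$ such paths. For arc-disjoint paths he came
within one of it, by showing that minimum out-degree $k$ forces a pair with
$\lambda_D(x,y)\ge k-1$. This leaves the following problem.

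\begin{prob}[\textbf{Minimum degree version}]\label{prob:1}
Given a positive integer $k$, does every simple digraph $D$ of minimum
out-degree at least $k$ have distinct nodes $x,y$ with $\lambda_D(x,y)\ge k$?
\end{prob}

More than $k$ cannot be expected, as the complete digraph on $k+1$ nodes
shows. Later results find richer structures under much stronger degree
conditions, such as $k$ openly disjoint paths \cite{mader95} or an immersion
of a transitive tournament \cite{lochet}. To our knowledge, the bound $k-1$
has not been improved since 1985.

It is convenient to reverse the arcs and to allow a few nodes of smaller
degree. Define the \textbf{deficit} of $D$ as
\[
\df_k(D)=\sum_{v\in V}\max\{0,k-\varrho_D(v)\}.
\]

\begin{prob}[\textbf{Deficit version}]\label{prob:2}
Given a positive integer $k$, does every simple digraph $D$ with
$\df_k(D)\le k-1$ have distinct nodes $x,y$ with $\lambda_D(x,y)\ge k$?
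\end{prob}

Our main result answers both problems.

\begin{thm}\label{thm:main}
Problems \ref{prob:1} and \ref{prob:2} have a positive answer for every $k$.
Moreover, a simple digraph $D$ with $\df_k(D)\le k-1$ has at least
$k-\df_k(D)$ nodes $y$ such that $\lambda_D(x,y)\ge k$ for some $x\ne y$.
\end{thm}

The method comes from a different problem. To block unions of arborescences,
Bern\'ath and Pap \cite{bp} restrict the subpartitions in a theorem of Frank
\cite{frank} to in-solid sets, and then use the fact, due to B\'ar\'asz,
Becker and Frank \cite{bbf}, that these sets have the Helly property. We use
the same tools in the opposite direction. If no node has $k$ arc-disjoint
paths to $y$, then the count behind the Helly property gives a subpartition
that violates Frank's condition in the digraph without $y$. A similar count
over a minimal family of cuts appears in Lochet's proof \cite{lochet}. Most of
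our work goes into finding a node $y$ for which no such subpartition exists.
The proof of Theorem \ref{thm:main} relies on no earlier result except
Menger's theorem.

Section \ref{sec:not} fixes the notation. Section \ref{sec:versions} reduces
both problems to the case of an in-solid set. Section \ref{sec:gen} shows that
in this case it is enough to find what we call a removable node, and Section
\ref{sec:solid} proves that such a node exists. Section \ref{sec:general}
completes the proof of Theorem \ref{thm:main} and shows that its hypotheses
cannot be relaxed.

\section{Notation}\label{sec:not}

All digraphs are finite and loopless, and have at least one node. We write
$D[X]$ for the subdigraph induced by $X$, and $D-y$ for $D[V-y]$. The number
of arcs of $D$ entering a set $S$ is $\varrho_D(S)$, and
$\varrho_D(v)=\varrho_D(\{v\})$. For a function $\mu$ on the nodes,
$\mu(S)=\sum_{v\in S}\mu(v)$. A \textbf{subpartition} of $X$ is a family of
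pairwise disjoint non-empty subsets of $X$. A \textbf{spanning arborescence}
is a spanning tree whose arcs are all directed away from one node, its root.

Two subsets $S,T$ of a ground set $X$ \textbf{cross} if $S\cap T$, $S-T$,
$T-S$ and $X-(S\cup T)$ are all non-empty. This relation does not change when
a set is replaced by its complement. A family is \textbf{cross-free} if no two
members cross, and \textbf{laminar} if any two members are disjoint or nested.
Minimal and maximal sets are meant with respect to inclusion.

\section{Equivalence of versions}\label{sec:versions}

Following \cite{bbf}, a non-empty node set $X$ is \textbf{in-solid} if every
non-empty proper subset of $X$ has larger in-degree than $X$. We will only
need to know where the arcs entering $X$ end, so we record them in a vector.

\begin{defn}
Let $H$ be a simple digraph on a node set $X$ with $|X|\ge 2$, and let
$\mu:X\to\Zset_+$. We call $(H,\mu)$ a \emph{$k$-solid pair} if $\mu(X)=k-1$
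and
\begin{equation}\label{eq:solid}
\varrho_H(S)+\mu(S)\ge k\quad\mbox{whenever }\emptyset\ne S\subsetneq X.
\end{equation}
\end{defn}

In other words, if we add $\mu(v)$ arcs from a new node to each $v\in X$, then
$X$ becomes an in-solid set of in-degree $k-1$.

\begin{prob}[\textbf{Solid version}]\label{prob:3}
Given a $k$-solid pair $(H,\mu)$, are there distinct nodes $x,y$ with
$\lambda_H(x,y)\ge k$?
\end{prob}

\begin{thm}\label{thm:versions}
For each $k$, Problem \ref{prob:2} has a positive answer if and only if
Problem \ref{prob:3} has one for all $k$-solid pairs. In that case Problem
\ref{prob:1} has a positive answer, too.
\end{thm}
\begin{proof}
Reversing a digraph of minimum out-degree at least $k$ gives a digraph of
deficit $0$, which proves the last statement. Applying \eqref{eq:solid} to
singletons shows that $\df_k(H)\le\mu(X)=k-1$ for a $k$-solid pair. So Problem
\ref{prob:3} is a special case of Problem \ref{prob:2}.

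Conversely, let $D=(V,A)$ be simple with $\df_k(D)\le k-1$. Put
$\mu_0(v)=\max\{0,k-\varrho_D(v)\}$ and $g(S)=\varrho_D(S)+\mu_0(S)$. Since
$g(V)\le k-1$, there is a minimal non-empty set $X$ with $g(X)\le k-1$. Every
singleton has $g\ge k$, so $|X|\ge 2$. Let $H=D[X]$, and let $\mu(v)$ be
$\mu_0(v)$ plus the number of arcs from $V-X$ to $v$. Then
$\varrho_H(S)+\mu(S)=g(S)$ for all $S\subseteq X$. Hence \eqref{eq:solid}
holds and $\mu(X)\le k-1$. Increase $\mu$ arbitrarily until $\mu(X)=k-1$. Now
$(H,\mu)$ is a $k$-solid pair, and $\lambda_D(x,y)\ge\lambda_H(x,y)$ for all
distinct $x,y\in X$.
\end{proof}

\section{General observations on the solid case}\label{sec:gen}

We begin with the two results that are combined in \cite{bp}.

\begin{thm}[Frank \cite{frank}]\label{thm:frank}
A digraph $D$ contains $\ell$ arc-disjoint spanning arborescences, with
arbitrary roots, if and only if
$\sum_{I\in\cI}\varrho_D(I)\ge\ell(|\cI|-1)$ for every subpartition $\cI$ of
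its node set.
\end{thm}

\begin{thm}[B\'ar\'asz, Becker, Frank \cite{bbf}]\label{thm:bbf}
For every digraph there is a tree on its node set in which each in-solid set
induces a subtree. In particular, pairwise intersecting in-solid sets have a
common node.
\end{thm}

The second statement is the Helly property. It can be proved by taking a
minimal family with empty intersection and counting the arcs that enter the
intersections of all members but one. We apply this count to sets that already
share a node $y$, and obtain a second common node.

\begin{thm}\label{thm:helly}
Let $H$ be a digraph on the node set $X$, let $k\ge 1$, and let $y$ be a node
with $\varrho_H(y)\ge k$. Suppose that
\begin{equation}\label{eq:frank}
\sum_{I\in\cI}\varrho_{H-y}(I)\ge(k-1)(|\cI|-1)
\quad\mbox{for every subpartition $\cI$ of $X-y$.}
\end{equation}
Then $\lambda_H(x,y)\ge k$ for some node $x\ne y$.
\end{thm}
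\begin{proof}
Suppose not. By Menger's theorem every $x\ne y$ is avoided by a set that
contains $y$ and has in-degree at most $k-1$. Among these sets choose a
minimal family $S_1,\dots,S_t$ whose intersection is $\{y\}$. Let $I_j$
consist of the nodes that are outside $S_j$ but inside every $S_i$ with
$i\ne j$. The sets $I_j$ are pairwise disjoint subsets of $X-y$, and they are
non-empty by the minimality of the family.

The tail of an arc entering $y$ is outside some $S_i$, so the arc enters
$S_i$. Next let $uv$ be an arc of $H-y$ entering $I_j$. Since $u\ne y$ and
$u\notin I_j$, the node $u$ is outside $S_i$ for some $i\ne j$. As $v\in S_i$,
the arc enters $S_i$. The sets $\{y\},I_1,\dots,I_t$ are disjoint, so no arc
has been considered twice. Therefore
\[
k+\sum_{j=1}^t\varrho_{H-y}(I_j)\le\sum_{i=1}^t\varrho_H(S_i)\le t(k-1),
\]
which contradicts \eqref{eq:frank}.
\end{proof}

By Theorem \ref{thm:frank}, condition \eqref{eq:frank} says that $H-y$ has
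$k-1$ arc-disjoint spanning arborescences. We will verify it in the following
stronger form.

\begin{defn}
A node $y$ of a $k$-solid pair $(H,\mu)$ is \emph{removable} if
$\varrho_{H-y}(S)+\mu(S)\ge k-1$ for every non-empty $S\subseteq X-y$.
\end{defn}

\begin{cl}\label{cl:enough}
If $y$ is a removable node of a $k$-solid pair $(H,\mu)$, then
$\lambda_H(x,y)\ge k$ for some $x\ne y$.
\end{cl}
\begin{proof}
Taking $S=X-y$ gives $\mu(X-y)\ge k-1$. Thus $\mu(y)=0$, and
$\varrho_H(y)\ge k$ by \eqref{eq:solid}. For a subpartition $\cI$ of $X-y$ we
have
\[
\sum_{I\in\cI}\varrho_{H-y}(I)\ge(k-1)|\cI|-\mu(X)=(k-1)(|\cI|-1).
\]
So Theorem \ref{thm:helly} applies.
\end{proof}

\section{The solid case}\label{sec:solid}

By Claim \ref{cl:enough}, Problem \ref{prob:3} is settled by the next theorem,
whose proof takes up this section.

\begin{thm}\label{thm:removable}
Every $k$-solid pair has a removable node.
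\end{thm}

We give each node a capacity that limits its contribution to any cut, and we
lower the capacities as far as \eqref{eq:solid} allows. A node of capacity at
most $1$ is removable. If there is none, then every node contributes at least
$2$ to some tight cut. We will see that a simple digraph has too many nodes
for this.

\subsection{Finding a cross-free family of tight sets}

Fix a $k$-solid pair $(H,\mu)$ on $X$, and let $d(u,S)$ be the number of arcs
of $H$ from $u$ to $S$. For $c:X\to\Zset_+$ define
\[
f_c(S)=\mu(S)+\sum_{u\in X-S}\min\{c(u),d(u,S)\}.
\]
Call $c$ \textbf{feasible} if $f_c(S)\ge k$ whenever
$\emptyset\ne S\subsetneq X$. The constant function $|X|$ is feasible by
\eqref{eq:solid}. Fix a componentwise minimal feasible $c$, and write $f=f_c$.
Note that $f(X)=k-1$.

If $c(y)\le 1$ for some $y$, then
$\varrho_{H-y}(S)+\mu(S)\ge f(S)-1\ge k-1$ for all non-empty $S\subseteq X-y$,
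and $y$ is removable. For the rest of the section we assume that
\begin{equation}\label{eq:two}
c(u)\ge 2\quad\mbox{for every }u\in X,
\end{equation}
and we derive a contradiction.

A non-empty set $S\subsetneq X$ is \textbf{tight} if $f(S)=k$. A node $u$ is a
\textbf{wall} of a set $S$ if $u\notin S$ and $d(u,S)\ge c(u)$. We will often
use that a wall of $S$ is also a wall of every superset of $S$ that avoids it.
Lowering $c(u)$ by one decreases $f(S)$ by one if $u$ is a wall of $S$, and
leaves it unchanged otherwise. So, by the minimality of $c$, every node is a
wall of some tight set.

\begin{cl}\label{cl:uncross}
If $S$ and $T$ are crossing tight sets, then $S\cap T$ and $S\cup T$ are
tight, and every wall of $S$ is a wall of one of them.
\end{cl}
\begin{proof}
Let $g_u(Z)=\min\{c(u),d(u,Z)\}$ if $u\notin Z$, and $g_u(Z)=0$ if $u\in Z$.
Then
\begin{equation}\label{eq:sub}
g_u(S)+g_u(T)\ge g_u(S\cap T)+g_u(S\cup T).
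\end{equation}
Indeed, for $u\notin S\cup T$ this follows from the concavity of
$\min\{c(u),\cdot\}$. For $u\in T-S$ it reads $g_u(S)\ge g_u(S\cap T)$, which
holds as $d(u,S)\ge d(u,S\cap T)$. The case $u\in S-T$ is symmetric, and for
$u\in S\cap T$ all terms vanish.

Summing over $u$ gives $2k=f(S)+f(T)\ge f(S\cap T)+f(S\cup T)\ge 2k$. Hence
both sets are tight, and \eqref{eq:sub} holds with equality for each $u$. Let
$u$ be a wall of $S$. If $u\notin T$, then $u$ is a wall of $S\cup T$. If
$u\in T$, then $g_u(S\cap T)=g_u(S)=c(u)$, so $u$ is a wall of $S\cap T$.
\end{proof}

\begin{cl}\label{cl:family}
There is a cross-free family $\cF$ of tight sets such that every node is a
wall of some member, and every member has a wall that is not a wall of any
other member.
\end{cl}
\begin{proof}
We use the standard uncrossing argument. First, if $S$ and $T$ cross and $Z$
crosses neither of them, then $Z$ does not cross $S\cap T$. Suppose it does.
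Then $Z\cap S$ and $S-Z$ are non-empty, so $Z\subseteq S$ or $Z\cup S=X$.
Likewise $Z\subseteq T$ or $Z\cup T=X$. Each of the four combinations gives
one of $Z\subseteq S\cap T$, $Z\cup(S\cap T)=X$ and $S\cup T=X$, and none of
these is possible. By taking complements, $Z$ does not cross $S\cup T$ either.

Let $\cF_0$ be a maximal cross-free family of tight sets, and let $u\in X$.
Among the tight sets with wall $u$, let $S$ cross the fewest members of
$\cF_0$. Suppose that $S$ crosses some $T\in\cF_0$. By Claim \ref{cl:uncross},
one of $S\cap T$ and $S\cup T$ is a tight set $S'$ with wall $u$. Every member
of $\cF_0$ that crosses $S'$ also crosses $S$, while $T$ does not cross $S'$.
This contradicts the choice of $S$. So $S$ crosses no member, and $S\in\cF_0$.
Now let $\cF$ be a minimal subfamily of $\cF_0$ such that every node is a wall
of some member.
\end{proof}

Fix such a family $\cF$. The complement $Q$ of a member of $\cF$ is called an
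\textbf{outer set}, and the walls of $X-Q$ are the \textbf{exits} of $Q$.
Since $f(X-Q)=k$ and $\mu(X-Q)=k-1-\mu(Q)$, every outer set satisfies
\begin{equation}\label{eq:outer}
\sum_{u\in Q}\min\{c(u),d(u,X-Q)\}=\mu(Q)+1.
\end{equation}
Each exit contributes at least $2$ to this sum, and $Q$ has at least one exit.
Therefore
\begin{equation}\label{eq:exits}
Q\mbox{ has at most }\tfrac12(\mu(Q)+1)\mbox{ exits, and }\mu(Q)\ge 1.
\end{equation}
In particular, a set $Z$ contains at most $\mu(Z)$ pairwise disjoint outer
sets.

\subsection{Bounding the size of kernels}

The next claim is where we use that $H$ is simple.

\begin{cl}\label{cl:size}
If $P\subseteq X$ is non-empty and $X-P$ is partitioned into $q$ outer sets,
then $2|P|\ge k+3-q$.
\end{cl}
\begin{proof}
Let $Q_1,\dots,Q_q$ be these outer sets. Suppose first that $P=\{v\}$. Each
$u\in Q_i$ sends at most one arc to $v$. So $d(u,P)$ is at most the term of
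$u$ in \eqref{eq:outer}, and it is strictly smaller if $u$ is an exit of
$Q_i$. Hence at most $\mu(Q_i)$ arcs go from $Q_i$ to $v$. This gives
$\varrho_H(v)+\mu(v)\le\mu(X)=k-1$, contrary to \eqref{eq:solid}.

So $P$ contains two distinct nodes $v$ and $v'$. Each $u\in Q_i$ sends at most
two arcs to $\{v,v'\}$, which by \eqref{eq:two} is again at most the term of
$u$ in \eqref{eq:outer}. Each of $v$ and $v'$ receives at most $|P|-1$ arcs
from $P$. Adding \eqref{eq:solid} for $\{v\}$ and for $\{v'\}$, we get
\[
2k\le 2(|P|-1)+\mu(P)+\sum_{i=1}^q(\mu(Q_i)+1)=2|P|+k-3+q.\qedhere
\]
\end{proof}

We now replace $\cF$ by a laminar family. Fix a node $r\in X$. Call a set $Z$
\textbf{light} if $2\mu(Z)<k-1$, or if $2\mu(Z)=k-1$ and $r\notin Z$. Exactly
one of $Z$ and $X-Z$ is light, and the union of two light sets is never $X$.
Let $\cS$ be the family of light members of $\cF$, and let $\cQ$ be the family
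of light outer sets. A set may belong to both families. Since $\cF$ is
cross-free, $\cS\cup\cQ$ is laminar. By Claim \ref{cl:family},
\begin{equation}\label{eq:types}
\mbox{every node is a wall of a member of $\cS$ or an exit of a member of
$\cQ$.}
\end{equation}

\begin{defn}
The \emph{kernel} $K(Z)$ of a set $Z\subseteq X$ is obtained from $Z$ by
deleting all members of $\cQ$ that are proper subsets of $Z$.
\end{defn}

Thus $Z-K(Z)$ is partitioned into the maximal members of $\cQ$ that are
properly contained in $Z$, and there are at most $\mu(Z)$ of them.

\begin{cl}\label{cl:small}
If $Q\in\cQ$ contains no member of $\cS$, then $K(Q)\ne\emptyset$ and
$2|K(Q)|\le\mu(Q)+1$.
\end{cl}
\begin{proof}
By Claim \ref{cl:family}, $Q$ has an exit that is not an exit of any other
outer set. If this node were in a member $Q'\subsetneq Q$ of $\cQ$, then it
would be an exit of $Q'$. So it belongs to $K(Q)$.

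By \eqref{eq:exits} it remains to show that every $y\in K(Q)$ is an exit of
$Q$. We use \eqref{eq:types}. If $y$ is a wall of $S\in\cS$, then neither of
$S$ and $Q$ contains the other, so $S\subseteq X-Q$. If $y$ is an exit of
$Q'\in\cQ$, then $y\in Q'\cap K(Q)$, so $Q'\supseteq Q$ and
$X-Q'\subseteq X-Q$. In both cases $y$ is a wall of $X-Q$.
\end{proof}

\begin{cl}\label{cl:nonempty}
The family $\cS$ is not empty.
\end{cl}
\begin{proof}
Suppose that it is empty. By \eqref{eq:types} the maximal members
$Q_1,\dots,Q_p$ of $\cQ$ partition $X$, and $p\ge 2$. Let $m=\mu(Q_1)$ be the
smallest of the values $\mu(Q_i)$. Then $m\ge 1$ and $pm\le k-1$. The
complement of $K(Q_1)$ is partitioned into $Q_2,\dots,Q_p$ and at most $m$
outer sets inside $Q_1$. Claims \ref{cl:size} and \ref{cl:small} give
\[
k+3-(p-1+m)\le 2|K(Q_1)|\le m+1,
\]
that is, $p+2m\ge k+3$. But $(p-2)(m-1)\ge 0$ implies
$p+2m\le pm+2\le k+1$.
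\end{proof}

\begin{cl}\label{cl:large}
Every minimal member $B$ of $\cS$ satisfies $2|K(B)|\ge k+2-\mu(B)$.
\end{cl}
\begin{proof}
If $K(B)\ne\emptyset$, then its complement is partitioned into the outer set
$X-B$ and at most $\mu(B)$ outer sets inside $B$. So Claim \ref{cl:size} gives
the inequality.

Suppose that $K(B)=\emptyset$. Then $B$ is partitioned into members of $\cQ$
properly contained in it. Let $Q$ be one of them. It contains no member of
$\cS$, by the minimality of $B$, so Claim \ref{cl:small} applies to $Q$. Again
the complement of $K(Q)$ is partitioned into $X-B$ and at most $\mu(B)$ outer
sets inside $B$. Hence
\[
k+2-\mu(B)\le 2|K(Q)|\le\mu(Q)+1\le\mu(B)+1.
\]
This gives $2\mu(B)\ge k+1$, although $B$ is light.
\end{proof}

\subsection{Counting the walls}

If some member of $\cQ$ contains a member of $\cS$, then let $Y$ be a minimal
member of $\cQ$ with this property. Otherwise let $Y=X$. The family
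$\cS_Y=\{S\in\cS:S\subseteq Y\}$ is non-empty in both cases, by Claim
\ref{cl:nonempty}. Let $B_1,\dots,B_L$ be its minimal members, and let
$W=K(B_1)\cup\dots\cup K(B_L)$. The sets $B_i$ are pairwise disjoint minimal
members of $\cS$, so Claim \ref{cl:large} gives
\begin{equation}\label{eq:lower}
2|W|\ge L(k+2)-\mu(Y).
\end{equation}
We now bound $|W|$ from above. Let $W'$ be the set of nodes in $W$ that are
walls of members of $\cS_Y$.

\begin{cl}\label{cl:rest}
If $Y=X$, then $W'=W$. If $Y\ne X$, then every node of $W-W'$ is an exit of
$Y$.
\end{cl}
\begin{proof}
Let $y\in W-W'$, say $y\in K(B_i)$. We show that $Y\ne X$ and that $y$ is an
exit of $Y$, using \eqref{eq:types}.

Suppose that $y$ is a wall of some $S\in\cS$. Then $S\not\subseteq Y$, so
$Y\ne X$. Also $Y\not\subseteq S$, because $y\in Y-S$. By laminarity
$S\subseteq X-Y$, and $y$ is an exit of $Y$.

Suppose that $y$ is an exit of some $Q\in\cQ$. Since $y\in Q\cap K(B_i)$, we
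have $Q\supseteq B_i$. Thus $Q$ contains a member of $\cS$, and $Y\ne X$. The
sets $Q$ and $Y$ share the node $y$, so $Y\subseteq Q$ by the minimality of
$Y$. Again $y$ is an exit of $Y$.
\end{proof}

\begin{cl}\label{cl:walls}
We have $2|W'|\le(L-1)k$ if $Y\ne X$, and $2|W'|\le(L-1)k+1$ if $Y=X$.
\end{cl}
\begin{proof}
Inclusion arranges the laminar family $\cS_Y\cup\{Y\}$ into a tree with root
$Y$ and leaves $B_1,\dots,B_L$. Let $Z$ be a member of this tree that is not a
leaf. Let $A_1,\dots,A_p$ be its children, where $p=p(Z)$, and let $U$ be
their union. Denote by $n(Z)$ the number of nodes in $U$ that are walls of
some child of $Z$.

Consider the sum $\sum_j f(A_j)=pk$. A node $u\notin U$ contributes
$\sum_j\min\{c(u),d(u,A_j)\}\ge\min\{c(u),d(u,U)\}$ to it. Each node counted
by $n(Z)$ contributes at least $2$, and the terms $\mu(A_j)$ add up to
$\mu(U)$. Therefore
\[
pk\ge f(U)+2n(Z).
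\]
Here $f(U)\ge k$ unless $U=X$, in which case $f(U)=k-1$ and $Z=X$. So
$2n(Z)\le(p(Z)-1)k$ for $Z\ne X$, and for $Z=X$ the bound is larger by one.
Since $\sum_Z(p(Z)-1)=L-1$, it is enough to show that each $y\in W'$ is
counted by some $n(Z)$.

Let $y\in K(B_i)$ be a wall of $S\in\cS_Y$. Let $Z$ be the smallest member of
the tree that contains $S\cup\{y\}$. The child of $Z$ containing $S$ avoids
$y$, so $y$ is a wall of that child. The leaf $B_i$ meets $Z$, and $Z$ is not
a leaf, so $B_i$ lies in a child of $Z$. Thus $y$ is counted by $n(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removable}]
If $Y=X$, then \eqref{eq:lower} and Claims \ref{cl:rest} and \ref{cl:walls}
give
\[
L(k+2)-(k-1)\le 2|W|\le(L-1)k+1,
\]
that is, $2L\le 0$. If $Y\ne X$, then together with \eqref{eq:exits} they give
\[
L(k+2)-\mu(Y)\le 2|W|\le(L-1)k+\mu(Y)+1.
\]
Hence $k+2L\le 2\mu(Y)+1\le k$, since $Y$ is light. Both cases contradict
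$L\ge 1$. So assumption \eqref{eq:two} is false, and there is a removable
node.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:removable} and Claim \ref{cl:enough} answer Problem
\ref{prob:3} positively. By Theorem \ref{thm:versions} the same holds for
Problems \ref{prob:1} and \ref{prob:2}.

Let $T$ be the set of nodes $y$ with $\lambda_D(x,y)\ge k$ for some $x\ne y$,
and suppose that $|T|<k-\df_k(D)$. Every node of $T$ has in-degree at least
$k$. Delete arcs entering these nodes until each has in-degree exactly $k-1$,
and call the resulting digraph $D'$. Then $\df_k(D')=\df_k(D)+|T|\le k-1$, so
$\lambda_{D'}(x,y)\ge k$ for some distinct $x,y$. This node $y$ belongs to
$T$, yet it has in-degree at least $k$ in $D'$, a contradiction.
\end{proof}

The bound on the deficit is best possible: the complete digraph on $k$ nodes
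has deficit $k$, and all its local arc-connectivities are $k-1$.

Simplicity cannot be dropped either. For $m\ge 2$ take a node $h$ and nodes
$a_i,b_i$ for $i=1,\dots,3m-1$. For each $i$ add $2m-1$ copies of each of the
arcs $a_ib_i$ and $b_ia_i$, add $m$ copies of each of $ha_i$ and $hb_i$, and
add one arc $a_ih$. All in-degrees are $3m-1$. However, every node other than
$h$ has out-degree at most $2m$, and each set $\{a_i,b_i\}$ has in-degree
$2m$. So no local arc-connectivity exceeds $2m$.

Theorem \ref{thm:main} can also be read as a degeneracy statement. If all
local arc-connectivities of a simple digraph are at most $\ell$, then every
subdigraph has a node of in-degree at most $\ell$. The nodes can therefore be
ordered so that each has at most $\ell$ earlier in-neighbours. Given a list of
$\ell+1$ colours at each node, we can colour the nodes in this order, always
avoiding the colours of earlier in-neighbours. No directed cycle becomes
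monochromatic, since its last node differs in colour from its predecessor on
the cycle. This extends Neumann-Lara's bound $\ell+1$ on the dichromatic
number \cite{nl} to list colourings.

In the undirected theorem of \cite{mader73} the two nodes can be chosen
adjacent. Our proof does not show that $x$ and $y$ can be chosen so that $xy$
is an arc, and we leave this question open.

\end{document}
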